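\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\ex}{e_{\rm x}}
\newcommand{\ec}{e_{\rm c}}
\newcommand{\exc}{e_{\rm xc}}
\newcommand{\e}{\mathsf e}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Absence of Kohn--Sham ground states for PBE]{Absence of Kohn--Sham ground states for the stretched hydrogen molecule with the PBE functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spin-restricted Kohn--Sham model of the hydrogen molecule with the exchange-correlation functional of Perdew, Burke and Ernzerhof (PBE). For every distance between the nuclei, no charge is lost along minimizing sequences. We prove that the energy nevertheless has no minimizer once this distance exceeds a threshold. Hence the existence of ground states for neutral molecules, which is a theorem in Schr\"odinger theory and in the local density approximation, fails for the most widely used gradient-corrected functional.
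\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with ground states of the \emph{Kohn--Sham model} \cite{KS} in the \emph{generalized gradient approximation} (GGA). The standard GGA of computational chemistry and materials science is the \emph{PBE functional} \cite{PBE}. We ask whether every neutral molecule has a ground state in this model, and show that the answer is no.

Consider two protons at $A_1,A_2\in\R^3$ with $|A_1-A_2|=R$, and two electrons in one doubly occupied orbital. The state is a real function $u\in H^1(\R^3)$ with density $\rho=u^2$ and $\int\rho=2$. In atomic units its energy is
\[
\E_R[u]=\int_{\R^3}\Big(\tfrac12|\nabla u|^2+V_R\,\rho-\rho\,\exc(\rho,\nabla\rho)\Big)+\tfrac12\,\D[\rho]\,,\qquad
\D[\rho]=\iint\frac{\rho(x)\,\rho(y)}{|x-y|}\,,
\]
where $V_R=-|x-A_1|^{-1}-|x-A_2|^{-1}$ and $-\exc$ is the exchange-correlation energy per electron. We set
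\[
I_R=\inf\Big\{\E_R[u]\ :\ u\in H^1(\R^3),\ \textstyle\int u^2=2\Big\}.
\]
In the \emph{extended} model one minimizes over density matrices $0\le\Gamma\le1$ of trace one, with $\rho(x)=2\,\Gamma(x,x)$. Since $\operatorname{tr}(-\Delta\Gamma)\ge\frac12\int|\nabla\sqrt\rho|^2$, the infimum is again $I_R$, and a minimizer $\Gamma$ would give a minimizer $\sqrt\rho$ of $\E_R$.

In Schr\"odinger theory, neutral molecules have ground states by Zhislin's theorem \cite{Zh}. In the local density approximation this was proved by Le Bris \cite{LB} and, for the extended model, by Anantharaman and Canc\`es \cite{AC}; see \cite{Go} for the spin-polarized case and \cite{X} for a recent result with prescribed occupation numbers. For GGA functionals, \cite[Theorem 2]{AC} gives a minimizer for all neutral or positively charged two-electron systems, under hypotheses which make the energy density \emph{convex} in $\nabla u$. PBE is the example of a GGA given in \cite{AC}, and a numerical check of the hypotheses is reported there. However, convexity fails for PBE at very low density (see Sections~\ref{sec:phases} and~\ref{sec:concl}). This alone does not decide the question, because a functional which is not lower semicontinuous may still have minimizers. We know of no earlier proof of existence or of non-existence for PBE itself.

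Our starting point is the scheme used by Aki, Dolbeault and Sparber \cite{ADS} for gravitational Hartree systems, which builds on \cite{Li,LL}. It has two parts. A strictly negative chemical potential forces minimizers to decay. Moreover, the Coulomb attraction between two separated clusters beats the error made in cutting them off, which yields a \emph{binding inequality}. Here the second part gives compactness of the densities without any convexity. The first part lets us describe a hypothetical minimizer between the atoms precisely enough to rule it out.

\begin{remark}
At low density, the local problem turns out to be close to the \emph{optimal design} problem of Kohn and Strang \cite{KoSt}. Non-attainment in problems of this type goes back to Murat and Tartar \cite{MT}. The $H^1$ regularity of the flux in nonconvex scalar problems is studied in \cite{CM}. The idea of combining it with a curl condition satisfied by unrelaxed solutions appears in the work of Casado-D\'iaz \cite{CD}. We use both ideas in Section~\ref{sec:non}.
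\end{remark}

To state the result we recall the functional. Let $r=(3/(4\pi\rho))^{1/3}$ and
\[
\ex=C_{\rm x}\,\rho^{1/3},\quad C_{\rm x}=\tfrac34\big(\tfrac3\pi\big)^{1/3},\qquad
\ec=2\gamma\,(1+\alpha_1r)\ln\Big(1+\frac1{2\gamma\,\Pi(r)}\Big),
\]
with $\Pi=\beta_1r^{1/2}+\beta_2r+\beta_3r^{3/2}+\beta_4r^2$. This is the Perdew--Wang parametrization \cite{PW} used in \cite{PBE}:
\[
\gamma=\tfrac{1-\ln2}{\pi^2},\quad\alpha_1=0.21370,\quad\beta_1=7.5957,\quad\beta_2=2\gamma\beta_1^2,\quad\beta_3=1.6382,\quad\beta_4=0.49294 .
\]
With $\kappa=0.804$ and $\mu_0\simeq0.21951$, put
\[
X=\frac{\mu_0\,|\nabla\rho|^2}{4(3\pi^2)^{2/3}\rho^{8/3}},\qquad m=\gamma\,(e^{\ec/\gamma}-1),\qquad Y=\frac{X\ex}m,\qquad Q=1+Y+Y^2 .
\]
In the notation of \cite{PBE}, $X=\mu s^2$ and $Y=At^2$. The relations by which \cite{PW,PBE} fix their constants are taken to be exact. Then
\begin{equation}\label{PBE}
\exc=\ex\,F(X)+\ec-\gamma\ln\Big(1+\frac m\gamma\,\frac{Y+Y^2}Q\Big),\qquad F(X)=1+\frac X{1+X/\kappa}\,.
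\end{equation}

\begin{theorem}\label{main}
Let $\exc$ be the PBE functional \eqref{PBE}. There is $R_0<\infty$ such that the following properties hold.
\begin{itemize}
\item[(i)] For every $R>0$, $I_R$ is finite and all minimizing sequences are relatively compact in $L^2(\R^3)$.
\item[(ii)] For every $R\ge R_0$, the infimum $I_R$ is not attained. Thus neither the standard nor the extended spin-restricted Kohn--Sham model has a ground state.
\item[(iii)] For every $R\ge R_0$, no minimizing sequence has a subsequence which converges in $H^1(\R^3)$.
\end{itemize}
\end{theorem}

The main assertion is (ii). Together, (i) and (iii) show that the failure is caused by the gradient of the density and not by ionization. The mechanism is as follows. At low density, a minimizer cannot have $|\nabla u|/u$ in a certain interval of size $u^{1/3}$. Between the atoms, on the other hand, the density has a flat valley along which it must descend with just such slopes.

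In Section~\ref{sec:basic} we derive the Euler--Lagrange equation and the sign of the chemical potential. Section~\ref{sec:bind} contains the binding argument and the proof of (i). In Section~\ref{sec:charge} we locate the valley, and in Section~\ref{sec:phases} we identify the forbidden interval. The contradiction is reached in Section~\ref{sec:non}. Section~\ref{sec:concl} lists what remains open, and the appendix contains the elementary estimates on \eqref{PBE}.

\section{Basic properties of the energy}\label{sec:basic}

Throughout, $c$ and $C$ are positive constants independent of $R$, and we write $x=(x_1,x')\in\R\times\R^2$.

\subsection{Pointwise bounds}
Let $\eta=\rho^{1/3}$ and $p=|\nabla u|/|u|$. Since $X$ is a multiple of $q^2$, where $q=p/\eta$, we may write $\exc=\eta\,G(\eta,q)$ with $G$ even in $q$. Let $G_\infty=(1+\kappa)\,C_{\rm x}$.

\begin{lemma}\label{lem:G}
\begin{itemize}
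\item[(i)] $G\ge C_{\rm x}$, $|G_q|\le C$, and $|(\eta\partial_\eta)^i(q\partial_q)^jG|\le C$ for $i+j\le2$.
\item[(ii)] $\frac d{dt}\big[t\,\exc(t\rho,t\nabla\rho)\big]_{t=1}\le\frac83\,\ex$.
\item[(iii)] For small $\eta\ge0$, $G$ is a smooth function of $(\sqrt\eta,q)$, and
\[
|(\eta\partial_\eta)^i\partial_q^j(G-G_\infty)|\le C_{ij}\,(1+|q|)^{-2-j}.
\]
There is $q_0>0$ such that $-G_{qq}\ge c\,q^2$ for $|q|\le q_0$. Finally, $G(0,q)<G(0,0)$ for $q\ne0$, and $G_\infty<G(0,0)$.
\end{itemize}
\end{lemma}

The proof is in the appendix. We set $c_*=\sqrt{2\,(G(0,0)-G_\infty)}$, and we denote by
\[
f(u,\xi)=\tfrac12|\xi|^2-u^2\eta\,G\big(\eta,|\xi|/(|u|\eta)\big),\qquad\eta=|u|^{2/3},
\]
the local energy density. By (i), $f$ is of class $C^1$ and
\begin{equation}\label{f}
0\le\tfrac12|\xi|^2-f\le C|u|^{8/3},\qquad|f_u|\le C|u|^{5/3},\qquad|f_\xi-\xi|\le C|u| .
\end{equation}
Hence $\E_R$ is continuous on $H^1$, and $\E_R[u]\ge\frac12\|\nabla u\|_2^2-C\|\nabla u\|_2$ if $\int u^2\le2$. In particular $I_R$ is finite, and Theorem~\ref{main}\,(iii) follows from (ii).

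\subsection{Sub-additivity}
Let $\E^\infty$ be the energy without nuclei and $I^\infty(\lambda)$ its infimum at mass $\lambda$.

\begin{lemma}\label{lem:sub}
If $\int u^2+\int\tilde u^2=2$, then $I_R\le\E_R[u]+\E^\infty[\tilde u]$. Moreover $I^\infty(\lambda)\le-c\,\lambda^{5/3}$ for $0<\lambda\le2$.
\end{lemma}

\begin{proof}
For the first claim, approximate $u$ and $\tilde u$ by compactly supported functions of the same masses and translate the second to infinity. In the same way, $I^\infty$ is sub-additive. A fixed profile with mass $\lambda$ and size $L$ has energy at most $C\lambda L^{-2}+(C\lambda^2-c\lambda^{4/3})L^{-1}$, because $G\ge C_{\rm x}$. For small $\lambda$, take $L$ to be a large multiple of $\lambda^{-1/3}$. For the other values of $\lambda$, use sub-additivity.
\end{proof}

\subsection{Euler--Lagrange equation and chemical potential}
If $u$ is a minimizer, so is $|u|$. We shall therefore assume that minimizers are non-negative.

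\begin{proposition}\label{prop:EL}
Let $u\ge0$ be a minimizer, $W=V_R+\rho*|\cdot|^{-1}$ and $g=f_\xi(u,\nabla u)-\nabla u$.
\begin{itemize}
\item[(i)] There is $\mu\in[-C,-c]$ such that, with $\omega=\sqrt{-2\mu}$,
\begin{equation}\label{EL}
\Delta u=(\omega^2+2W)\,u+f_u(u,\nabla u)-\dv g .
\end{equation}
\item[(ii)] $0<u\le C$, and $\ln u$ is H\"older continuous on unit balls, with seminorm at most $C$.
\item[(iii)] For a.e.\ $x$, the graph of $f(u(x),\cdot)$ lies above its tangent plane at $\nabla u(x)$. In particular $|g|\le C\,u^{4/3}$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $I_R<0$, $u$ is bounded in $H^1$ uniformly in $R$. By \eqref{f} we may differentiate the energy, which gives \eqref{EL} with
\begin{equation}\label{mu}
2\mu=\tfrac d{dt}\,\E_R[\sqrt t\,u]\big|_{t=1}\ge-C .
\end{equation}
By Lemma~\ref{lem:G}\,(i), the second derivative of $t\mapsto\E_R[\sqrt t\,u]$ is bounded on $[\frac12,1]$. Lemma~\ref{lem:sub} then gives
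\[
I_R\le\E_R[\sqrt{1-t}\,u]+I^\infty(2t)\le I_R-2\mu\,t+C\,t^2-c\,t^{5/3}.
\]
Fixing $t$ small, we obtain $\mu\le-c$.

By \eqref{f}, equation \eqref{EL} has the form $\Delta u+\dv(\mathsf b\,u)=\mathsf c\,u$, where $|\mathsf b|\le C$ and $\mathsf c$ is bounded in $L^2$ of unit balls. So (ii) follows from the local bound, the Harnack inequality and the H\"older estimate for such equations \cite{St}.

Assertion (iii) is the Weierstrass condition. Let $x\ne A_1,A_2$ be an $L^2$ Lebesgue point of $\nabla u$, and let $\varphi\in W_0^{1,\infty}(B_1)$. Compare $u$ with $u+s\,\varphi((\cdot-x)/s)$, normalized in $L^2$. The normalization and the Coulomb terms change the energy by $O(s^4)$. Dividing by $s^3$ and letting $s\to0$, we get
\[
\int_{B_1}f(u(x),\nabla u(x)+\nabla\varphi)\ge|B_1|\,f(u(x),\nabla u(x)).
\]
For scalar $\varphi$, the infimum of the left-hand side is $|B_1|$ times the convex envelope of $f(u(x),\cdot)$ at $\nabla u(x)$, see \cite{Da}. This proves the tangent plane inequality. Evaluating it at $\xi=\nabla u+g$ and using \eqref{f}, we find $\frac12|g|^2\le Cu^{8/3}$.
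\end{proof}

\section{The binding inequality}\label{sec:bind}

We prove Theorem~\ref{main}\,(i). As in \cite{ADS}, we extract a second cluster and bring it back to a finite distance. We have no minimizers to work with, so the decay estimate of \cite{ADS} is replaced by a good choice of the cut-off radius.

Let $\sum_i\zeta_i^2=1$ be a smooth partition of unity with bounded gradients, where each $\zeta_i$ equals $0$ or $1$ outside a set $\Sigma$. By the IMS formula and \eqref{f},
\begin{equation}\label{IMS}
\sum_i\int f(\zeta_iu,\nabla(\zeta_iu))\le\int f(u,\nabla u)+C\int_\Sigma\big(u^2+|u|^{8/3}\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}\,(i)]
Let $(u_n)$ be a minimizing sequence with $u_n\rightharpoonup u$ in $H^1$, and suppose that $\lambda=\int u^2<2$.

\smallskip\noindent\emph{Step 1: Vanishing.} Assume that $u_n\to u$ in $L^{8/3}$. Cut $u_n$ at a large radius $L$. The outer piece has mass at least $2-\lambda-o(1)$ and energy at least $-o(1)$, as $n\to\infty$ and then $L\to\infty$. By \eqref{IMS}, the inner piece has energy at most $I_R+o(1)$. Lemma~\ref{lem:sub} gives $I_R\le I_R-c\,(2-\lambda)^{5/3}$, which is absurd.

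\smallskip\noindent\emph{Step 2: Dichotomy.} Otherwise, by \cite{Li}, there are points $z_n\to\infty$ such that, along a subsequence, $u_n(\cdot+z_n)\rightharpoonup\tilde u$ with $\tilde\lambda=\int\tilde u^2>0$. For large $L$ there is $s\in[L,2L]$ such that
\[
\int_{s\le|x|\le s+1}\big(u^2+|u|^{8/3}+\tilde u^2+|\tilde u|^{8/3}\big)=o(1/L).
\]
Cut $u_n$ across the two corresponding shells, centered at $0$ and at $z_n$. Call the inner pieces $u_n^1$ and $u_n^2$, and the remainder $u_n^3$. We use \eqref{IMS}, drop the repulsion between different pieces, and note that $\int_{|x|>L}|V_R|\,u^2=o(1/L)$. This gives
\[
\limsup_n\big(\E_R[u_n^1]+\E^\infty[u_n^2]+\E^\infty[u_n^3]\big)\le I_R+o(1/L).
\]
Now translate $u_n^2$ so that it is centered at $5L\,\e_1$. Its support is then disjoint from that of $u_n^1$. As $n\to\infty$, its interaction with $u_n^1$ and the nuclei converges. By dominated convergence the limit is $-(2-\lambda)\tilde\lambda/(5L)+o(1/L)$. Lemma~\ref{lem:sub} yields
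\[
I_R\le I_R-\frac{(2-\lambda)\,\tilde\lambda}{5L}+o(1/L),
\]
a contradiction for large $L$.
\end{proof}

\section{Distribution of the charge at large distance}\label{sec:charge}

From now on we assume that Theorem~\ref{main}\,(ii) is false. So there are distances $R_n\to\infty$ with minimizers $u_n>0$. We omit the index $n$ and extract subsequences freely. The symbols $o(1)$ and $\limsup$ refer to $n\to\infty$. We may assume that $\omega$ converges, and we denote the limit by $\omega$ as well.

\subsection{Both nuclei are occupied}

\begin{lemma}\label{lem:ineq}
Let $u\ge0$, $\int u^2=2$, $T=\frac12\int|\nabla u|^2$ and $\D=\D[\rho]$. Then
\[
\int\frac\rho{|x|}\le3\,(0.15\,T\D)^{1/3},\qquad\int\rho^{4/3}\le(T\D/\pi)^{1/3}.
\]
\end{lemma}

\begin{proof}
Let $\Phi_\rho=\rho*|\cdot|^{-1}$, so that $\int|\nabla\Phi_\rho|^2=4\pi\D$. As in \cite{Li2},
\[
\int u^3=\frac1{4\pi}\int\nabla u\cdot\nabla\Phi_\rho\le\Big(\frac{T\D}{2\pi}\Big)^{1/2}.
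\]
H\"older's inequality gives the second claim.

Let $s=|x|$. The positive function $\psi=(1-e^{-2s})/s$ solves $-\frac12\Delta\psi=2\psi/(e^{2s}-1)$, so $T\ge\int2\rho/(e^{2s}-1)$. Put $\Phi=1/s-2/(e^{2s}-1)$. Since $\sinh s\le s\,e^{s^2/6}$,
\[
\frac1{4\pi}\int|\nabla\Phi|^2=\int_0^\infty\Big(1-\frac{s^2}{\sinh^2s}\Big)^2\frac{ds}{s^2}\le\int_0^\infty\big(1-e^{-s^2/3}\big)^2\,\frac{ds}{s^2}=(2-\sqrt2)\sqrt{\frac\pi3}<0.6 .
\]
Hence $\int\rho/|x|\le T+\int\rho\,\Phi\le T+\sqrt{0.6\,\D}$. Optimizing over dilations of $u$ gives the first claim.
\end{proof}

\begin{proposition}\label{prop:both}
We have $\liminf u(A_i)>0$ for $i=1,2$.
\end{proposition}

\begin{proof}
Suppose that $u(A_2)\to0$. By Proposition~\ref{prop:EL}, $u\to0$ and $\Phi_\rho\to0$ uniformly on bounded neighborhoods of $A_2$. Moreover $u(A_2+\cdot)/u(A_2)$ converges to a positive solution of $-\frac12\Delta U-U/|x|=(\lim\mu)\,U$ on $\R^3$. Such a solution can exist only at or below the bottom of the hydrogen spectrum, so $\lim\mu\le-\frac12$.

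On the other hand, $\int\rho/|x-A_2|\to0$. By \eqref{mu}, Lemma~\ref{lem:G}\,(ii) and Lemma~\ref{lem:ineq},
\[
2\mu\ge T+\D-K\,(T\D)^{1/3}-o(1)\ge-\frac{K^3}{27}-o(1),\qquad K=3\,(0.15)^{1/3}+\tfrac83\,C_{\rm x}\,\pi^{-1/3}.
\]
As $K<1.594+1.345<3$, this is a contradiction.
\end{proof}

\subsection{Decay}
Let $\tilde u=u*\varphi$, where $\varphi$ is a radial mollifier supported in $B_1$. By Proposition~\ref{prop:EL}, $\tilde u$ is comparable to $u$ and $\Delta\tilde u=(\omega^2+\mathsf q)\,\tilde u$, where
\begin{equation}\label{q}
-C\sup_{B_1(x)}\big(|V_R|+u^{1/3}\big)\le\mathsf q(x)\le C\sup_{B_1(x)}\big(|W|+u^{1/3}\big).
\end{equation}
Fix a small $c_0>0$. By Proposition~\ref{prop:both}, the set $\{u\ge c_0\}$ contains both nuclei. By Proposition~\ref{prop:EL}\,(ii), it is covered by a bounded number of unit balls. Along a subsequence it therefore lies within bounded distance of some of its points $z_1,\dots,z_J$, where $J\ge2$ and $|z_i-z_j|\to\infty$ for $i\neq j$. Let $d(x)=\min_j|x-z_j|$.

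\begin{proposition}\label{prop:decay}
There is $d_0$ such that $|W|+|\mathsf q|\le C/d$ where $d\ge d_0$. For every small $\theta>0$,
\[
c_\theta\,e^{-(\omega+\theta)d}\le u\le C_\theta\,e^{-(\omega-\theta)d}.
\]
\end{proposition}

\begin{proof}
If $c_0$ is small and $d_0$ is large, then \eqref{q} and $\omega\ge c$ give $\omega^2+\mathsf q\ge\omega^2/4$ where $d\ge d_0$. The maximum principle gives $\tilde u\le C\sum_je^{-\omega|x-z_j|/2}$, and the bounds on $W$ and $\mathsf q$ follow. Consequently, on a set $\{d\ge d_\theta\}$, the function $\sum_je^{-(\omega-\theta)|x-z_j|}$ is a supersolution and each $e^{-(\omega+\theta)|x-z_j|}$ is a subsolution. On $\{d\le d_\theta\}$ we have $c_\theta\le u\le C$, by Proposition~\ref{prop:EL}\,(ii). A second use of the maximum principle concludes the proof.
\end{proof}

Choose two of the $z_j$ at minimal distance, and coordinates in which they are $\pm D\,\e_1$. Then $D\to\infty$, and all other $z_j$ satisfy $|z_j|\ge\sqrt3\,D$. Hence
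\begin{equation}\label{logu}
\ln u(x)=-\omega\sqrt{(D-|x_1|)^2+|x'|^2}+o(D)\qquad\text{uniformly on }B_{D/2}.
\end{equation}

\subsection{The valley}

\begin{lemma}\label{lem:prof}
If $|x_n|=o(D)$, then a subsequence of $u(x_n+\cdot)/u(x_n)$ converges locally uniformly to a positive function of the form $a_+e^{\omega x_1}+a_-e^{-\omega x_1}$.
\end{lemma}

\begin{proof}
By Propositions~\ref{prop:EL} and~\ref{prop:decay}, a subsequence converges to a positive solution $U$ of $\Delta U=\omega^2U$ on $\R^3$. The corresponding limit of $\tilde u$ is a constant multiple of $U$.

For $k=0,2$, let $M_k(s)$ be the mean of $\tilde u(x_n+s\vartheta)\,P_k(\vartheta_1)$ over $\vartheta\in\mathbb S^2$, where $P_k$ is the Legendre polynomial. Let $j_k(s)$ be the same mean for the function $e^{\omega x_1}$, centered at $0$. This is a modified spherical Bessel function, and $s\,j_k(s)\sim e^{\omega s}/(2\omega)$ as $s\to\infty$. For $s\le D/4$, the equation for $\tilde u$ gives
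\[
\big|\big(s^2j_k^2\,(M_k/j_k)'\big)'\big|\le C\,s^2j_k\,M_0/D .
\]
For $k=0$, Gronwall's lemma gives $M_0\le C\,\tilde u(x_n)\,j_0$. It follows that $|(M_k/j_k)'|\le C\,\tilde u(x_n)/D$ on $[1,D/4]$ for both values of $k$.

Fix $\theta\in(0,\frac14)$. By \eqref{logu}, the mass of $\tilde u$ on the sphere of radius $s=\theta D$ concentrates at $\vartheta=\pm\e_1$. Hence $M_2/M_0\to1$ at this radius, and therefore
\[
|M_2/j_2-M_0/j_0|(1)\le(C\theta+o(1))\,\tilde u(x_n).
\]
For $U$, the two quotients are constant in $s$. They equal $\frac12(3\omega^{-2}\partial_1^2U-U)(0)$ and $U(0)$ respectively. Letting $\theta\to0$, we get $\partial_1^2U(0)=\omega^2U(0)$. The same argument applies to $x_n+x$, so $\partial_1^2U=\omega^2U$ everywhere. Thus $U$ is positive and harmonic in $x'$, hence independent of $x'$.
\end{proof}

We now select a point at the bottom of the valley where the slope along the valley is half of $c_*u^{1/3}$.

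\begin{lemma}\label{lem:sel}
There are points $x_*$ with $|x_*|=o(D)$ such that, with $u_*=u(x_*)$:
\begin{itemize}
\item[(i)] $u(x_*+t\,\e_1)\ge u_*$ for $|t|\le1$, and $u(x_*+\cdot)/u_*\to\cosh(\omega x_1)$ locally uniformly.
\item[(ii)] For every $z\perp\e_1$ with $|z|=O(u_*^{1/3})$ there is $t=o(1)$ such that
\[
u(x_*+z+t\,\e_1)\le u_*\big(1+\tfrac12\,c_*u_*^{1/3}z_2+o(u_*^{2/3})\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathfrak m(x')=\min_{|x_1|\le D/4}u(x_1,x')$. Let $x_*'$ maximize $-3\,\mathfrak m(x')^{-1/3}-\frac12c_*x_2$ over $|x'|\le D/4$, and choose $x_*=(x_{*1},x_*')$ with $u_*=\mathfrak m(x_*')$. Since $\mathfrak m(0)$ is exponentially small in $D$, we have $u_*\ge\mathfrak m(0)/2$. So $|x_*|=o(D)$ by \eqref{logu}, and (i) follows from Lemma~\ref{lem:prof}.

By maximality, $\mathfrak m(x_*'+z)\le u_*(1-\frac16c_*u_*^{1/3}z_2)^{-3}$. This is the inequality in (ii), if $t$ is chosen to realize the minimum which defines $\mathfrak m(x_*'+z)$. It remains to show that $t\to0$.

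Since $\ln u$ is uniformly continuous, $u(x_*+t\,\e_1)\le u_*(1+o(1))$. Hence $t=o(D)$ by \eqref{logu}. Suppose that $|t|\ge c$. By (i), the maximum of $u$ on the segment $[x_*,x_*+t\,\e_1]$ exceeds both end values by a fixed factor. It is therefore attained at a distance bounded below from both ends. The limit profile at the maximum point then has a local maximum in $x_1$. This is impossible, because the profiles of Lemma~\ref{lem:prof} are strictly convex in $x_1$.
\end{proof}

\section{The two phases at low density}\label{sec:phases}

Let $w=\ln u$, so that $\eta=e^{2w/3}$, and write
\[
f(u,\xi)=u^2\,k(w,|\xi|/u),\qquad k(w,p)=\tfrac12p^2-\eta\,G(\eta,p/\eta).
\]
We call $(p,a)\in[0,\infty)^2$ a \emph{contact pair} if $p$ maximizes $ap-k(w,p)$. By Proposition~\ref{prop:EL}\,(iii), $(|\nabla u|/u,|f_\xi|/u)$ is a contact pair a.e., and $f_\xi$ points in the direction of $\nabla u$. In this section $o(1)$ refers to $\eta\to0$.

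\begin{lemma}\label{lem:phase}
For small $\eta$ there are smooth functions $\delta(w)=(c_*+o(1))\sqrt\eta$ and $p^\pm(w,a)$ with the following properties. The contact pairs are $(p^-,a)$ with $a\le\delta$, and $(p^+,a)$ with $a\ge\delta$. Uniformly in these ranges,
\begin{align*}
&p^-=o(\eta),&&c\,\eta\le p^-_a\le1,&&p^-_w=o(1),\\
&p^+=a+O(\eta^{3/2}),&&p^+_a=1+O(\eta),&&p^+_w=O(\eta^{3/2}).
\end{align*}
The function $\Lambda=\delta_w/\delta$ is bounded. Define $B(w,t)=2k+k_w-(2+\Lambda)\,ap$, evaluated at $a=t\,\delta(w)$ and $p=p^\pm(w,a)$. Then $B$ is continuous across $t=1$, and
\[
|B|\le C\eta\,(1+t^2),\qquad|B_t|\le o(\sqrt\eta)\,(1+t),\qquad|B_w|\le C\,(1+t^2).
\]
\end{lemma}

\begin{proof}
Put $\bar\delta=c_*\sqrt\eta$. We have
\[
ap-k=\tfrac12a^2-\tfrac12(p-a)^2+\eta\,G(\eta,p/\eta),
\]
so contact pairs satisfy $|p-a|\le C\sqrt\eta$. Take a sequence of contact pairs with $\eta\to0$. We compare $p$ with the competitors $0$ and $a$, using Lemma~\ref{lem:G}\,(iii).
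\begin{itemize}
\item If $p/\eta$ is bounded, then $ap=o(\eta)$. The first competitor gives $p/\eta\to0$, and the second gives $a\le(1+o(1))\,\bar\delta$.
\item If $p/\eta\to\infty$, the first competitor gives $a\ge(1-o(1))\,\bar\delta$, and the second gives $p-a=o(\sqrt\eta)$.
\end{itemize}

On $[0,q_0\eta]$ we have $1\le k_{pp}\le C/\eta$ and $k_p\ge c\,(p/\eta)^3$. So for $a\le2\bar\delta$ the equation $k_p=a$ has a unique solution $p^-$ in this interval, and $p^-=o(\eta)$. On $[\bar\delta/2,\infty)$ we have $k_p=p+O(\eta^{3/2})$ and $k_{pp}=1+O(\eta)$. This defines $p^+$ for $a\ge\frac34\bar\delta$.

Let $[\,\cdot\,]$ denote the value at $p^+$ minus the value at $p^-$. For $\frac34\bar\delta\le a\le2\bar\delta$, the quantity $[ap-k]$ equals $\frac12(a^2-\bar\delta^2)+o(\eta)$, and its $a$-derivative is $[p]>0$. It therefore has exactly one zero $a=\delta(w)$. This gives the description of the contact pairs.

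Next, $k_w$ and $k_{ww}$ are $O(\eta)$. Also $k_{wp}=-\frac23(\eta\,G_{\eta q}-q\,G_{qq})$ is $o(1)$ at $p^-$ and $O(\eta^{3/2})$ at $p^+$. The bounds on $p^\pm$ follow from $p_a=1/k_{pp}$ and $p_w=-k_{wp}/k_{pp}$.

Differentiating $[\delta p-k]=0$ in $w$, we get $\delta_w\,[p]=[k_w]$. Hence $\delta_w=O(\sqrt\eta)$. A second differentiation gives $\delta_{ww}=O(\eta^{-1/2})$. So $\Lambda=O(1)$ and $\Lambda_w=O(1/\eta)$. At $t=1$,
\[
[B]=-2\,[\delta p-k]+[k_w]-\delta_w[p]=0 .
\]
Finally, the bounds on $B$ follow from the preceding estimates and the formulas
\begin{align*}
B_t&=\delta\,\big((k_{wp}-\Lambda a)\,p_a-(2+\Lambda)\,p\big),\\
B_w&=2k_w+k_{ww}+(k_{wp}-\Lambda a)(p_w+\Lambda a\,p_a)-\big(\Lambda_w+(2+\Lambda)\Lambda\big)\,ap .\qedhere
\end{align*}
\end{proof}

Thus, where $u$ is small, almost every point belongs either to the \emph{flat phase} ($p=p^-$) or to the \emph{steep phase} ($p=p^+$). Let $\chi$ be the indicator function of the steep phase, and define the normalized flux
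\[
\sigma=\frac{f_\xi(u,\nabla u)}{u\,\delta(w)}\,.
\]
Then $|\sigma|\le1$ in the flat phase and $|\sigma|\ge1$ in the steep phase. Equation \eqref{EL} reads $\dv f_\xi=(\omega^2+2W)u+f_u$, with $f_u=u\,(2k+k_w-ap)$. It becomes
\begin{equation}\label{divs}
\delta(w)\dv\sigma=\omega^2+2W+B(w,|\sigma|).
\end{equation}
The point of the normalization is that the right-hand side has no jump between the phases.

\section{Non-existence of minimizers above $R_0$}\label{sec:non}

\subsection{Rescaling}
From now on $\eta=u_*^{2/3}$, which tends to $0$. Let $\delta_*=\delta(\ln u_*)$ and $\ell=\delta_*/\omega^2$. We use the variable $y$ defined by $x=x_*+\ell y$, and we set
\[
v(y)=\frac{u(x_*+\ell y)/u_*-1}{\delta_*\ell}\,,\qquad P(\sigma)=\tfrac12\,(|\sigma|^2-1)_+ .
\]
On bounded sets of $y$ we have $u/u_*\to1$, $dw/dv=O(\eta)$, $W\to0$ and $\nabla_yW\to0$. By Lemma~\ref{lem:phase} and \eqref{divs},
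\begin{equation}\label{sys}
\nabla v=\Xi^\pm(v,\sigma)=\lambda^\pm(v,|\sigma|)\,\sigma\,,\qquad\dv\sigma=S(y,v,|\sigma|),
\end{equation}
where the sign is $+$ in the steep phase and $-$ in the flat one. Explicitly,
\[
\lambda^\pm(v,t)=\frac u{u_*}\,\frac{p^\pm(w,t\,\delta(w))}{t\,\delta_*}\,,\qquad
S=\frac{\delta_*}{\delta(w)}\,\frac{\omega^2+2W+B(w,t)}{\omega^2}\,.
\]
Uniformly on bounded sets of $y$,
\begin{gather}
|\Xi^-|+|\partial_v\Xi^-|=o(\sqrt\eta),\qquad c\,\eta\le D_\sigma\Xi^-\le1+o(1),\label{flat}\\
\lambda^+=1+o(1),\qquad t\,\partial_t\lambda^+=o(1),\qquad\partial_v\lambda^+=O(\eta),\label{steep}\\
|S-1|+|\partial_yS|+|\partial_vS|\le o(1)\,(1+t^2),\qquad|\partial_tS|\le o(\sqrt\eta)\,(1+t).\label{S}
\end{gather}
In particular,
\begin{equation}\label{lim}
\nabla v=\chi\,\sigma+o(1)\,(1+|\sigma|),\qquad\chi\,\sigma\in\partial P(\sigma),
\end{equation}
where $\partial P$ is the subdifferential of the convex function $P$.

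\subsection{Comparison with a one-dimensional solution}
Constants in this subsection do not depend on the large parameter $L$.

\begin{lemma}\label{lem:1D}
The fields $\nabla v$ and $\sigma$ are bounded in $L^s_{\rm loc}$ for every $s<\infty$. For every large $L$, along a subsequence, there is $b=(b_1,b')\in\R^3$ with $|b|\le C\ln L$ and $0.4\le|b'|\le0.6$ such that, for $1<s<\infty$,
\begin{equation}\label{close}
\limsup\int_{B_{4L}}\big(|\nabla v-y_1\e_1-b|^s+1-\chi\big)\le C_s\,L^2\ln L .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: Decomposition.} On $B_1$ write $u(x_*+\cdot)/u_*=U_0+U_1$, where $U_1$ is the Newtonian potential solving
\[
\Delta U_1=u_*^{-1}\big(1_{B_1}f_u-\dv(1_{B_1}g)\big).
\]
Here $f_u$ and $g$ are evaluated at $x_*+\cdot$. By \eqref{f} and Proposition~\ref{prop:EL}, $|f_u|\le C\eta\,u_*$ and $|g|\le C\sqrt\eta\,u_*$ on this ball. So $U_1\to0$ uniformly. By \eqref{EL}, $\Delta U_0=(\omega^2+2W)\,u/u_*$, which is bounded in a H\"older space. Schauder estimates and Lemma~\ref{lem:sel}\,(i) give $U_0\to\cosh(\omega x_1)$ in $C^2(\overline{B_{1/2}})$.

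In rescaled variables, $v=v_0+v_1$ with
\[
D^2v_0=\cosh(\omega\ell y_1)\,\e_1\otimes\e_1+o(1)\ \text{ on }B_{1/(2\ell)},\qquad\nabla v_1=-\mathcal R\hat g+o(1)\ \text{ on }\R^3,
\]
and both errors are uniform. Here $\mathcal R=\nabla\Delta^{-1}\dv$, and $\hat g$ is $g/(u_*\delta_*)$, cut off to $B_{1/\ell}$. We have $|\hat g|\le C$, and $\hat g=O(\eta)$ in the steep phase by Lemma~\ref{lem:phase}. The operator $\mathcal R$ is bounded on $L^s$ and from $L^\infty$ to BMO \cite{Stein}. So $\nabla v_1$ is bounded in BMO.

\smallskip\noindent\emph{Step 2: A first bound.} Let $h$ be the sum of $\nabla v_0(0)$ and the mean of $\nabla v_1$ on $B_1$. The John--Nirenberg and Morrey inequalities give
\[
\big|v(y)-h\cdot y-\big(v_0(y)-v_0(0)-\nabla v_0(0)\cdot y\big)\big|\le C\,(1+|y|)\ln(2+|y|).
\]
Consequently, for bounded $y'$, $|y_1|\le1/(4\ell)$ and large $n$,
\begin{equation}\label{low}
v(y)\ge h\cdot y+\tfrac14y_1^2-C\,(1+|y|)\ln(2+|y|).
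\end{equation}
By Lemma~\ref{lem:sel}\,(i), $v(\pm\e_1)\ge0$, so $|h_1|\le C$. By Lemma~\ref{lem:sel}\,(ii),
\begin{equation}\label{up}
\min_{|y_1|\le1/(4\ell)}v(y_1,y')\le\tfrac12\,y_2+o(1)\qquad\text{for bounded }y'.
\end{equation}
Comparing \eqref{low} and \eqref{up} for $|y'|=1$, we obtain $|h|\le C$. The $L^s_{\rm loc}$ bounds follow.

\smallskip\noindent\emph{Step 3: The flat phase is thin.} Fix $t\ge2$. By the John--Nirenberg inequality, there is a constant $K$ such that, for large $n$, $|\nabla v-y_1\e_1|\le K\ln t$ on $B_t$ outside a set of measure $Ct^2$. In the flat phase $\nabla v=o(1)$. Hence
\[
\limsup\int_{B_t}\big(1-\chi+|\hat g|\big)\le C\,t^2\ln t .
\]
Therefore $\limsup\|\mathcal R(1_{B_{8L}}\hat g)\|_s^s\le C_sL^2\ln L$. The oscillation on $B_{4L}$ of the remaining part of $\mathcal R\hat g$ is at most $CL\int_{|y|>8L}|\hat g|\,|y|^{-4}$. Summing over dyadic shells, and using $|\hat g|\le C$ to pass to the limit, we see that its upper limit is at most $CL^{-1}\ln L$. This proves \eqref{close} for some $b$ with $|b|\le C\ln L$, which may be taken independent of $n$ along a subsequence.

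\smallskip\noindent\emph{Step 4: The slope.} By \eqref{close} with $s=4$, Morrey's inequality and $v(0)=0$,
\[
\big|v-\tfrac12y_1^2-b\cdot y\big|\le C\,L^{4/5}\quad\text{on }B_{4L}.
\]
Let $|y'|=L$. By \eqref{low}, the minimum in \eqref{up} is attained where $|y_1|\le L$. So $b'\cdot y'\le\frac12y_2+CL^{4/5}$, that is, $|b'-(\frac12,0)|\le CL^{-1/5}$.
\end{proof}

We translate $y_1$ and rotate $y'$ so that $b=\tau\,\e_2$ with $0.4\le\tau\le0.6$. Then \eqref{close} holds on $B_{3L}$. Let
\[
Z=\{|y_1|\le\tfrac12,\ |y'|\le L\},\qquad\psi_L(y)=\psi_1(y_1)\,\psi_2(y'/L),
\]
where $\psi_1$ and $\psi_2$ are fixed non-zero smooth cut-off functions such that $\psi_L$ is supported in $Z$.

\begin{proposition}\label{prop:A}
For large $L$,
\[
\limsup\int_ZP(\sigma)\le C\,L^{7/4},\qquad\liminf\int\psi_L^2\,\chi\ge c\,L^2 .
\]
\end{proposition}

\begin{proof}
Define
\[
\bar\sigma=\Big(y_1,\ \max\big\{\tau,\sqrt{(1-y_1^2)_+}\big\},\ 0\Big),\qquad\bar\lambda=\tau/\bar\sigma_2 .
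\]
Then $\dv\bar\sigma=1$, and $\bar\lambda\bar\sigma=(\bar\lambda y_1,\tau,0)$ is the gradient of a function $\bar v$. At each point, either $|\bar\sigma|\ge1$ and $\bar\lambda=1$, or $|\bar\sigma|=1$ and $\bar\lambda<1$. So $\nabla\bar v\in\partial P(\bar\sigma)$. For $|y_1|\ge1$, both $\bar\sigma$ and $\nabla\bar v$ equal $y_1\e_1+\tau\e_2$.

Normalize $\bar v$ so that $v-\bar v$ has mean zero on $B_{3L}$. We use \eqref{lim}, \eqref{close} with $s=2$ and $s=6/5$, and the Sobolev--Poincar\'e inequality. They give
\begin{equation}\label{L2}
\limsup\|\sigma-\bar\sigma\|_{L^2(B_{3L})}\le C(L^2\ln L)^{1/2},\qquad\limsup\|v-\bar v\|_{L^2(B_{3L})}\le C(L^2\ln L)^{5/6}.
\end{equation}

By monotonicity of $\partial P$, the quantity $N=(\sigma-\bar\sigma)\cdot(\chi\sigma-\nabla\bar v)$ is non-negative. On $Z$ we have $|\bar\sigma|=1$ and $\bar\lambda\le0.7$, so that
\[
N\ge\chi\,(|\sigma|-1)(|\sigma|-\bar\lambda)\ge0.3\,P(\sigma).
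\]
By \eqref{S}, $\dv(\sigma-\bar\sigma)=S-1\to0$ in $L^2_{\rm loc}$. Test this equation with $\zeta\,(v-\bar v)$, where $\zeta$ is a cut-off between $B_{2L}$ and $B_{3L}$. By \eqref{lim} and \eqref{L2},
\[
\limsup\int_{B_{2L}}N\le C\,L^{-1}(L^2\ln L)^{4/3}\le C\,L^{7/4}.
\]
This proves the first claim.

An integration by parts and \eqref{L2} give $\limsup|\int\psi_L^2\,\partial_2(v-\bar v)|\le CL^{7/4}$. Since $\partial_2\bar v=\tau$, we get $\liminf\int\psi_L^2\,\partial_2v\ge cL^2$. The second claim now follows from the first, \eqref{lim}, and the inequality $\chi|\sigma|\le\chi+P(\sigma)$.
\end{proof}

\subsection{A Bochner inequality}
The next estimate is false for the pair $(\bar v,\bar\sigma)$, which mixes the two phases. It holds for $(v,\sigma)$ because almost every point belongs to one phase.

\begin{proposition}\label{prop:B}
There is $c>0$ such that, for every $\psi\in C_c^\infty(\R^3)$,
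\[
c\int\psi^2\,\chi\le\int P(\sigma)\,\Delta(\psi^2)+o(1).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: Monotonicity.} Fix a value of $v$. For $i=1,2$ let $\xi_i=\lambda_i\sigma_i$ be given by one of the two laws $\Xi^\pm$, and let $\chi_i\in\{0,1\}$ indicate the steep one. We claim that
\begin{equation}\label{mon}
(\sigma_1-\sigma_2)\cdot(\xi_1-\xi_2)\ge c\,(\eta+\chi_1+\chi_2)\,|\sigma_1-\sigma_2|^2 .
\end{equation}
If both are flat, this follows from \eqref{flat}. If both are steep, say with $|\sigma_1|\ge|\sigma_2|$, then \eqref{steep} gives $|\lambda_1-\lambda_2|\,|\sigma_2|\le o(1)|\sigma_1-\sigma_2|$, and \eqref{mon} follows.

Now let $\chi_1=1$ and $\chi_2=0$. Then $|\sigma_1|\ge|\sigma_2|$, so $(\sigma_1-\sigma_2)\cdot\sigma_1\ge\frac12|\sigma_1-\sigma_2|^2$. If $|\sigma_2|<\frac12$, we conclude because $|\xi_2|\le o(1)|\sigma_1-\sigma_2|$. If $|\sigma_2|\ge\frac12$, then $0\le\lambda_2=o(1)$, and we write $\xi_1-\xi_2=(\lambda_1-\lambda_2)\sigma_1+\lambda_2(\sigma_1-\sigma_2)$.

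\smallskip\noindent\emph{Step 2: Regularity of the flux.} Let $\partial^h$ be a difference quotient with small step $h$ in a coordinate direction. Let $\sigma^h$ be the corresponding translate of $\sigma$, and $H=1+|\sigma|+|\sigma^h|$. By \eqref{sys},
\[
\int\psi^2\,\partial^h\sigma\cdot\partial^h\nabla v=-\int\partial^hv\;\partial^h\sigma\cdot\nabla(\psi^2)-\int\psi^2\,\partial^hS\;\partial^hv .
\]
By \eqref{flat}--\eqref{S} and \eqref{mon},
\begin{align*}
\partial^h\sigma\cdot\partial^h\nabla v&\ge c\,(\eta+\chi)\,|\partial^h\sigma|^2-o(\sqrt\eta)\,H\,|\partial^hv|\,|\partial^h\sigma|,\\
|\partial^hS|&\le o(\sqrt\eta)\,H\,|\partial^h\sigma|+o(1)\,H^2\,(1+|\partial^hv|).
\end{align*}
The second line uses the continuity of $S$ across $|\sigma|=1$. Young's inequality and the $L^4_{\rm loc}$ bounds of Lemma~\ref{lem:1D} give, uniformly in $h$,
\[
c\int\psi^2\,(\eta+\chi)\,|\partial^h\sigma|^2\le-\int\partial^hv\;\partial^h\sigma\cdot\nabla(\psi^2)+o(1).
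\]
Since $\psi$ is arbitrary and $\eta>0$, $\sigma$ belongs to $H^1$ of any given ball for large $n$. We may thus let $h\to0$ and sum over the three directions.

In the flat phase $|\nabla v|=o(\sqrt\eta)$. So its contribution to the right-hand side is absorbed, up to $o(1)$, by the term $c\,\eta\int\psi^2|\nabla\sigma|^2$. We are left with
\begin{equation}\label{boch}
c\int\psi^2\chi\,|\nabla\sigma|^2\le-\int\chi\,\big((\nabla v\cdot\nabla)\sigma\big)\cdot\nabla(\psi^2)+o(1).
\end{equation}
In particular the left-hand side is bounded.

\smallskip\noindent\emph{Step 3: The curl in the steep phase.} The steep phase is only a measurable set, so we cannot simply differentiate $\nabla v=\lambda^+\sigma$ on it. We use instead the renormalization property of DiPerna and Lions \cite[Section II]{DL}: if $\mathsf b\in W^{1,1}_{\rm loc}$, $\nu\in L^\infty$ and $\dv(\nu\,\mathsf b)=0$, then
\begin{equation}\label{DL}
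\dv\big(\beta(\nu)\,\mathsf b\big)=\big(\beta(\nu)-\nu\beta'(\nu)\big)\dv\mathsf b\qquad\text{for all }\beta\in C^1(\R).
\end{equation}

Let $\zeta$ equal $4$ on $[0,\frac12]$ and $1$ on $[1,\infty)$, and be affine in between. Put
\[
\Theta=\zeta(|\sigma|)\,\lambda^+\big(v,\max\{|\sigma|,1\}\big)\,\sigma\in W^{1,1}_{\rm loc}.
\]
By \eqref{sys}--\eqref{steep}, $\nabla v=\nu\,\Theta$, where $\nu=1$ in the steep phase and $0\le\nu\le\frac12$ in the flat phase. For $\mathsf b=\Theta_j\e_i-\Theta_i\e_j$ we have $\dv(\nu\,\mathsf b)=0$. Choose $\beta$ which vanishes on $[0,\frac12]$ and at $1$, with $\beta'(1)=1$. Then $\beta(\nu)\equiv0$, and \eqref{DL} reduces to $\chi\dv\mathsf b=0$. Thus $\chi\curl\Theta=0$ a.e.

Recall that $\nabla v$ is parallel to $\sigma$, and that $\nabla|\sigma|=0$ a.e.\ on $\{|\sigma|=1\}$. Hence, a.e.\ in the steep phase, $\lambda^+\curl\sigma=-\partial_t\lambda^+\,\nabla|\sigma|\times\sigma$. By \eqref{steep},
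\[
\chi\,|\curl\sigma|\le o(1)\,\chi\,|\nabla\sigma| .
\]

\smallskip\noindent\emph{Step 4: Conclusion.} We have $\nabla(P(\sigma))=\frac12\chi\,\nabla|\sigma|^2$ a.e. By Step 3 and \eqref{steep},
\[
\big|\chi\,(\nabla v\cdot\nabla)\sigma-\nabla(P(\sigma))\big|\le o(1)\,\chi\,|\sigma|\,|\nabla\sigma| .
\]
So the right-hand side of \eqref{boch} equals $\int P(\sigma)\Delta(\psi^2)+o(1)$. On the left-hand side, $3|\nabla\sigma|^2\ge(\dv\sigma)^2=S^2$, and $S\to1$ in $L^2_{\rm loc}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,(ii)]
Suppose that there are minimizers for a sequence $R_n\to\infty$. Apply Proposition~\ref{prop:B} with $\psi=\psi_L$. Since $|\Delta(\psi_L^2)|\le C\,1_Z$, Proposition~\ref{prop:A} gives $c\,L^2\le C\,L^{7/4}$ for all large $L$. This is a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

The forbidden interval of slopes comes from the inequality $G_\infty<G(0,0)$: at low density, PBE gives a flat density more exchange-correlation binding than a steep one. The proofs of Lemma~\ref{lem:G}\,(iii) and Lemma~\ref{lem:phase} use only that $\ec/\ex$ is a smooth function of $\sqrt\eta$ whose value at $0$ exceeds $\kappa$. This value is about $0.95$ for the Perdew--Wang parametrization. It is about $0.93$ for that of Perdew and Zunger \cite{PZ}, which is the one mentioned in the numerical check of \cite{AC}. So the convexity hypothesis of \cite{AC} fails for PBE with either choice.

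Our proof gives no value for $R_0$. It takes place where the density is exponentially small, and we do not claim any effect on the accuracy of computed energies. By Theorem~\ref{main}\,(iii), however, for $R\ge R_0$ no sequence of Galerkin approximations whose energies tend to $I_R$ can converge in $H^1$.

We have not decided whether a minimizer exists at the equilibrium bond length. The spin-unrestricted PBE model and molecules with more electrons are not covered either.

\appendix
\section{Proof of Lemma~\ref{lem:G}}

The correlation part of \eqref{PBE} can be written as
\[
\mathsf c=\gamma\ln\Big(1+\frac1M\Big),\qquad M=\Big(1+\frac\gamma m\Big)Q-1\ge\frac{\gamma\,Q}m\,.
\]
In particular $0\le\mathsf c\le\gamma/M\le m/Q$. A dot will denote the derivative at $t=1$ along $(t\rho,t\nabla\rho)$.

\smallskip\noindent\emph{Step 1: The uniform gas.} We show that
\begin{equation}\label{m}
m\le\ex\qquad\text{and}\qquad\dot m\le\ex/3 .
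\end{equation}
Let $s=\sqrt r$ and $\Pi=s\,\Pi_1$. Using $\ln(1+1/t)\ge1/(1+t)$, we get
\[
-r\,\frac{d\ec}{dr}\le\frac{\gamma\,\Pi_2}{\Pi_1+2\gamma s\,\Pi_1^2}\,,
\]
where
\[
\Pi_2=\beta_1+2\beta_2s+(3\beta_3-\alpha_1\beta_1)s^2+4\beta_4s^3+\alpha_1\beta_3s^4+2\alpha_1\beta_4s^5 .
\]
Compare the polynomials $(1+0.0679\,s^2)\,\Pi_2$ and $\Pi_1+2\gamma s\,\Pi_1^2$. Their coefficients of degree $0$ and $1$ agree, because $\beta_2=2\gamma\beta_1^2$. The other coefficients satisfy these bounds:
\[
\begin{array}{l|cccccc}
\text{degree}&2&3&4&5&6&7\\\hline
\text{first polynomial, at most}&3.81&2.46&0.58&0.35&0.024&0.0144\\
\text{second polynomial, at least}&5.02&2.84&1.19&0.38&0.100&0.0151
\end{array}
\]
Since $\gamma/\ex\le0.0679\,r$, it follows that $-r\,d\ec/dr\le\gamma\ex/(\gamma+\ex)$. Integrating from $r=\infty$ gives $\ec\le\gamma\ln(1+\ex/\gamma)$, that is, $m\le\ex$. Then $3\dot m=-e^{\ec/\gamma}\,r\,d\ec/dr\le\ex$. Note that \eqref{m} implies $Y\ge X$.

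\smallskip\noindent\emph{Step 2: Proof of (i).} The lower bound holds because $F\ge1$ and $\mathsf c\ge0$. The upper bounds are immediate for the exchange part.

The first two derivatives of $\ln m$ with respect to $\ln\rho$ are bounded. Indeed, at low density $m/\ex$ is a smooth positive function of $\sqrt\eta$. At high density, $\ec\to\infty$ and the derivatives of $\ec$ in $\ln\rho$ are bounded.

The derivatives of $M$ of order at most two in $(\ln m,\ln Y)$ are $O(M)$. So those of $\mathsf c$ are $O(\gamma/M)=O(\ex)$. Finally,
\[
|\partial_X\mathsf c|=\frac\ex m\,\frac{\gamma\,(1+2Y)}{MQ}\le\ex\,\frac{1+2Y}{Q^2}\le\frac{C\,\ex}{(1+X)^3}\,,
\]
which gives $|G_q|\le C$.

\smallskip\noindent\emph{Step 3: Proof of (ii).} The function $j(X)=(2+3X)/(2(1+X)^2)$ is decreasing. Let $z=(1+X/\kappa)^{-1}\le(1+X)^{-1}$. Since $\dot X=-\frac23X$, the exchange part contributes
\[
\tfrac43\,\ex\,\big(F-\tfrac12XF'\big)=\tfrac43\,\ex\,\big(1+X(z-\tfrac12z^2)\big)\le\tfrac43\,\ex\,\big(2-j(X)\big).
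\]
Next, $\dot Y=-Y(\frac13+\dot m/m)$, so that
\[
\dot{\mathsf c}=\frac\gamma M\Big(\frac\gamma{m+\gamma}\,\frac{\dot m}m+\frac{Y+2Y^2}Q\Big(\frac13+\frac{\dot m}m\Big)\Big).
\]
By \eqref{m} and $\gamma/M\le m/Q$,
\[
\mathsf c+\dot{\mathsf c}\le\tfrac43\,\ex\,\frac{2+3Y+4Y^2}{2Q^2}\le\tfrac43\,\ex\,j(Y)\le\tfrac43\,\ex\,j(X).
\]
The middle inequality holds because $(2+3Y)Q^2-(2+3Y+4Y^2)(1+Y)^2=Y^3(2+4Y+3Y^2)$. Adding the two contributions proves (ii).

\smallskip\noindent\emph{Step 4: Proof of (iii).} Near $\eta=0$, $m/\ex$ is smooth in $\sqrt\eta$. Its value at $0$ is
\[
c_1=\frac{\alpha_1}{\beta_4\,r\ex}\simeq0.946>\kappa ,
\]
where $r\ex\simeq0.4582$ is a constant. Moreover $\mathsf c/\ex$ is a smooth function of $(\sqrt\eta,1/Q)$ which vanishes when $1/Q=0$. Together with $F=1+\kappa-\kappa/(1+X/\kappa)$, this gives the smoothness of $G$ and the decay estimates.

At $\eta=0$ we have $Y=X/c_1$ and $G=C_{\rm x}\,(F+c_1/Q)$. Hence $G(0,0)=C_{\rm x}(1+c_1)>G_\infty$, and
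\[
\frac{G(0,q)-G(0,0)}{C_{\rm x}}=\frac X{1+X/\kappa}-\frac X{1+Y^2/(1+Y)}\,.
\]
This is negative for $X>0$, because $Y^2/(1+Y)<Y<X/\kappa$. It equals $-X^2/\kappa+O(X^3)$ as $X\to0$.

For every $\eta$, the terms linear in $X$ cancel, since $F'(0)=1$ and $\partial_X\mathsf c=-\ex$ at $X=0$. So $G(\eta,q)=G(\eta,0)-c(\eta)\,q^4+O(q^6)$, with $c(\eta)$ continuous and $c(0)>0$. By smoothness, $-G_{qq}\ge c\,q^2$ for small $q$ and $\eta$.\qed

\end{document}
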